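\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Cor}[Lem]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Lem]{Remark}

\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\W}{\mathcal W}
\newcommand{\Q}{\mathcal Q}
\renewcommand{\S}{\mathcal S}
\renewcommand{\L}{\mathcal L}
\renewcommand{\O}{\mathcal O}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}

\title[N\'eron models of symmetric powers]{N\'eron models of symmetric powers and Abel--N\'eron maps in higher degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\C\to B$ be a regular smoothing of a semistable curve $C$ of genus $g$, with generic fiber $C_\eta$, and let $1\le d\le g-1$. We construct a smooth, separated, modular model $\S^d$ of $\Sym^dC_\eta$. We prove that it is the N\'eron model of $\Sym^dC_\eta$ when no class of degree $d$ moves on a subcurve of positive genus. We then give a necessary and sufficient condition for the degree-$d$ Abel map to extend to a closed immersion of N\'eron models. These results extend theorems of Liu--Tong (for semistable reduction) and of Edixhoven from degree 1 to degree $d$. Finally, in every dimension $d\ge2$ we find symmetric powers that have good reduction and embed in their Jacobians, but have no N\'eron model.
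\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem}

Let $\C\to B$ be a regular smoothing of a semistable curve $C$ of genus $g\ge2$, with generic fiber $C_\eta$. By Abel's theorem, the map
\[
\Sym^dC_\eta\longrightarrow\Pic^d(C_\eta),\qquad D\longmapsto\O(D),
\]
is a closed immersion exactly when the geometric generic fiber has no pencil of degree $d$. The target has a canonical smooth extension over $B$, its N\'eron model $N^d$. Does the source have one too? If so, what does it parametrize, and what becomes of Abel's theorem?

In degree 1 the answers are known. Liu and Tong \cite{LT} proved, for arbitrary reduction, that the smooth locus of the minimal regular model is the N\'eron model of $C_\eta$. Edixhoven \cite{Ed} proved that, for nodal reduction, this locus is a closed subscheme of $N^1$ if and only if $C$ has no separating node. Caporaso and Esteves \cite{CE} gave a modular description of the map.

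In higher degree, the usual approach is to resolve the rational map from a product of copies of $\C$ to a compactified Jacobian. This was done in degree 2 by Coelho, Esteves and Pacini \cite{CEP} and by Pacini \cite{P1,P2}, and later, by tropical methods, in \cite{AP,AAP}. The last remark of \cite{P2} asks how the fibers of the resulting map reflect the pencils on $C$. These resolutions involve choices, and they do not provide a N\'eron model of the source. Nor does the symmetric power of the smooth locus of $\C/B$, which misses the divisors made of conjugate points specializing to a node. To our knowledge, the existence of a N\'eron model of $\Sym^dC_\eta$ has not been studied for $d\ge2$ and $C$ singular.

There are two new difficulties in degree $d\ge2$. First, points of a divisor can enter a rational subcurve of $C$ together while the class of the divisor in the special fiber of $N^d$ stays fixed. So a N\'eron model must parametrize sections that vanish on whole components. Second, a pencil on $C$ may obstruct the extension of a morphism to the symmetric power. The first difficulty can always be overcome. The second one cannot.

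\subsection{The results}

Fix $d$ with $1\le d\le g-1$. For a subcurve $Y$ of $C$, let $k_Y$ be the number of points in which $Y$ meets the complementary subcurve $Y^c$. We call $Y$ a \emph{forest} if $h^1(\O_Y)=0$, and a \emph{tree} if moreover it is connected and nonempty. A line bundle on $C$, or its multidegree, is \emph{nonnegative} if its degree on every component is nonnegative. It is \emph{admissible} if in addition its degree on every tree $T$ is less than $k_T$.

In Section \ref{sec:model} we construct a smooth separated $B$-scheme $\S^d$ with generic fiber $\Sym^dC_\eta$. Its special fiber parametrizes pairs $(L,s)$, where $L$ is an admissible line bundle of degree $d$ on $C$ and $s$ is a section of $L$ such that the components on which $s$ vanishes form a forest. Forgetting $s$ defines the \emph{Abel--N\'eron map}
\[
\alpha^d\colon\S^d\longrightarrow N^d.
\]

A \emph{twist} of a line bundle $L$ on $C$ is a line bundle $L\otimes\O_\C(F)|_C$, with $F$ a divisor supported on $C$. We say that a component $C_i$ is \emph{mobile for $L$} if there is a nonnegative twist $M$ of $L$ with one of the following properties:
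\begin{itemize}
\item[(M1)] the map $H^0(C,M)\to H^0(C_i,M|_{C_i})$ has rank at least 2;
\item[(M2)] $C_i$ lies in a tree $T$ such that $M\otimes\O_\C(T)|_C$ is nonnegative.
\end{itemize}

\begin{Thm}\label{thmA}
Assume that, for every line bundle $L$ of degree $d$ on $C$, the components that are mobile for $L$ form a forest. Then $\S^d$ is the N\'eron model of $\Sym^dC_\eta$. In particular, this holds if the normalization of each component of the stable model of $C$ has gonality greater than $d$.
\end{Thm}

The last assertion puts no restriction on the dual graph of $C$ or on the lengths of its rational chains. The dual graph does matter for Abel's theorem. Define the \emph{cyclic connectivity} of $C$ by
\[
\kappa(C):=\min\{k_Y:\text{neither $Y$ nor $Y^c$ is a forest}\},
\]
where the minimum of the empty set is $\infty$. Let $\W^d\subseteq N^d$ be the closure of the locus $W_d\subseteq\Pic^d(C_\eta)$ of effective classes.

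\begin{Thm}\label{thmB}
The following properties are equivalent.
\begin{itemize}
\item[(i)] $\Sym^dC_\eta$ has a N\'eron model, and the Abel map extends to a closed immersion of this model in $N^d$.
\item[(ii)] $\W^d$ is smooth over $B$.
\item[(iii)] $\kappa(C)>d$, every admissible line bundle $L$ of degree $d$ on $C$ has $h^0(L)\le1$, and the geometric generic fiber has no pencil of degree $d$.
\item[(iv)] $\alpha^d\colon\S^d\to N^d$ is a closed immersion.
\end{itemize}
If they hold, the N\'eron model is $\S^d\cong\W^d$.
\end{Thm}

For maximally degenerate curves of genus $g>2d$, condition (iii) reduces to $\kappa(C)>d$; see Corollary \ref{cubic}. Our last result shows that the theorem of Liu and Tong has no unconditional analogue in higher degree.

\begin{Thm}\label{thmC}
Assume that $C$ is smooth, and that $C_\eta$ carries a base-point-free pencil of degree $d+1$ whose limit on $C$ has a base point. Then $\Sym^dC_\eta$ has no N\'eron model. Consequently, for every $d\ge2$ there is a smooth closed $d$-dimensional subvariety of an abelian variety over $\mathbb C((t))$ that has good reduction and no N\'eron model.
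\end{Thm}

These results fall short of a complete solution of the existence problem. Theorem \ref{thmB} is a full criterion, but the hypothesis of Theorem \ref{thmA} is only shown to be sufficient, and we do not treat non-semistable reduction.

Three of the tools below are adaptations of known ones. The decreasing quadratic form in Lemma \ref{admissible} is the energy of Baker and Shokrieh \cite{BS}. Lemma \ref{rounding} is an algebraic form of the comparison between effective divisors on a graph and on its metric graph \cite{HKN}. The determinantal argument in Theorem \ref{thmB} follows Kempf \cite{K}.

\subsection{Notation and terminology}\label{notation}

Throughout, $B=\Spec R$, where $R$ is a complete discrete valuation ring with uniformizer $t$ and algebraically closed residue field $K$ of any characteristic. The subscripts $\eta$ and $0$ denote generic and special fibers. The morphism $\C\to B$ is flat and projective, and $\C$ is regular. The special fiber $C$ is a connected nodal curve of genus $g\ge2$ with components $C_1,\dots,C_p$. It is semistable, that is, $\omega_C$ is nonnegative. For a tree $T$ we have $\deg_T\omega_C=k_T-2$, and hence $k_T\ge2$.

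A \emph{subcurve} is a possibly empty union of components. For a section $s$ of a line bundle on $C$, we let $Y(s)$ be the union of the components on which $s$ vanishes identically. If $e$ is a multidegree, $e(Y)$ denotes its total degree on $Y$.

A \emph{finite extension} of $B$ is $B'=\Spec R'$, where $R'$ is the integral closure of $R$ in a finite extension of its fraction field. We will use two standard facts. Every smooth closed point of $C$ lies on a section of $\C/B$. Every closed point of the special fiber of a flat $B$-scheme of finite type lies on a $B'$-point, for some finite extension $B'$.

A \emph{N\'eron model} of a smooth variety $X$ over $\eta$ is a smooth separated $B$-scheme $\mathcal X$ of finite type with generic fiber $X$, such that for every smooth $B$-scheme $Z$, every morphism $Z_\eta\to X$ extends to $Z\to\mathcal X$.

\section{Jacobians and twists}

\subsection{The N\'eron model of the Jacobian}\label{raynaud}

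For a multidegree $e$ of total degree $d$, let $P_e$ be the open subscheme of $\Pic_{\C/B}$ with generic fiber $\Pic^d(C_\eta)$ and special fiber $\Pic^e(C)$. It is smooth and separated over $B$, and $\C\times_BP_e$ carries a Poincar\'e bundle. Two multidegrees are \emph{equivalent} if they differ by the multidegree of a twist of $\O_C$. The kernel of the intersection form on divisors supported on $C$ is generated by $C$. Hence a twist of a line bundle is determined by its multidegree, and a line bundle has finitely many nonnegative twists.

We use Raynaud's description of the N\'eron model \cite[Theorem 9.5/4]{BLR}: the natural maps $P_e\to N^d$ are open immersions, and their images cover $N^d$. If $e$ and $e'$ are equivalent, then $P_e$ and $P_{e'}$ have the same image, and the resulting identification is given by twisting. Otherwise their images meet only in the generic fiber.

\subsection{Two ways of twisting}

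\begin{Lem}\label{admissible}
Let $L$ be a nonnegative line bundle of degree $d$ on $C$. There are trees $T_1,\dots,T_m$ such that $L\otimes\O_\C(T_1+\dots+T_j)|_C$ is nonnegative for every $j\le m$, and admissible for $j=m$. They can be chosen to depend only on the multidegree of $L$.
\end{Lem}

\begin{proof}
Let $e$ be the multidegree of $L$. If $e$ is not admissible, choose a tree $T$ that is minimal among those with $e(T)\ge k_T$. Let $C_i\subseteq T$. Each connected component $T'$ of $\overline{T\setminus C_i}$ meets $C_i$ once, so minimality gives
\[
e(T')\le k_{T'}-1=\#(T'\cap T^c).
\]
It follows that $e(C_i)\ge\#(C_i\cap T^c)$. Therefore $L\otimes\O_\C(T)|_C$ is nonnegative.

We show that this step can be repeated only finitely many times. Put $\theta:=d/(2g-2)\le1/2$. There is a real divisor $\Phi$ supported on $C$, unique up to multiples of $C$, such that
\[
\Phi\cdot C_i=e(C_i)-\theta\deg_{C_i}\omega_C\quad\text{for every }i.
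\]
The number $-\Phi^2$ is nonnegative. Twisting by $T$ replaces $\Phi$ by $\Phi+T$. Since $T^2=-k_T$ and $\Phi\cdot T\ge k_T-(k_T-2)/2$, we get
\[
-(\Phi+T)^2=-\Phi^2-2\,\Phi\cdot T+k_T\le-\Phi^2-2.
\]
So the process stops.
\end{proof}

Let $B'$ be a finite extension of $B$, and set $\C':=\C\times_BB'$. This surface is normal, and its special fiber is $C$. We normalize orders of vanishing along the components of $C$ so that $t$ has order 1. They then take the same values as the valuation of $R'$. A \emph{twist} of a line bundle on $\C'$ is its tensor product with the pullback of some $\O_\C(F)$, with $F$ supported on $C$.

\begin{Lem}\label{rounding}
Let $\L$ be a line bundle on $\C'$, let $s$ be a nonzero section of $\L$ on the generic fiber, and let $C_i$ be a component of $C$. There is a twist $\L'$ of $\L$, nonnegative on $C$, such that a nonzero scalar multiple of $s$ extends to a section of $\L'$ that is not identically zero on $C_i$.
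\end{Lem}

\begin{proof}
Let $\psi_j$ be the order of $s$ along $C_j$. After rescaling $s$, we have $\psi_i=0$. Let $\L'$ be the twist of $\L$ by $-\sum_j\lfloor\psi_j\rfloor C_j$. As a rational section of $\L'$, the section $s$ has order in $[0,1)$ along every component and order 0 along $C_i$. By normality it is regular.

Fix a component $C_j$, and let $s_j$ be a scalar multiple of $s$ with order 0 along $C_j$. Its order along every other component is greater than $-1$. The restriction $s_j|_{C_j}$ is a nonzero rational section of $\L'|_{C_j}$, regular away from the other components. At a point of $C_j\cap C_l$ with $l\ne j$, let $u$ be a local equation of $C_l$ in $\C$. Then $us_j$ is regular and vanishes on $C_l$, so it vanishes at that point. As $u$ restricts to a local parameter on $C_j$, the section $s_j|_{C_j}$ is regular there too. Hence $\deg_{C_j}\L'\ge0$.
\end{proof}

\section{A smooth model of the symmetric power}\label{sec:model}

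\subsection{The construction}

Let $e$ be an admissible multidegree of total degree $d$. Locally on $P_e$, the cohomology of the Poincar\'e bundle is computed, compatibly with base change, by a map of vector bundles
\begin{equation}\label{complex}
F^0\longrightarrow F^1,\qquad \operatorname{rk}F^1-\operatorname{rk}F^0=g-1-d.
\end{equation}
The cokernels of the dual maps glue to a coherent sheaf $\Q_e$, whose fiber at $L$ is $H^0(L)^\vee$. Put
\[
S_e:=\Proj(\Sym\Q_e).
\]
This scheme is projective over $P_e$. For a $B$-scheme $Z$, its $Z$-points are the isomorphism classes of pairs $(\L,s)$, where $\L$ is a line bundle on $\C\times_BZ$ giving a $Z$-point of $P_e$, and $s$ is a section of $\L$ that is nonzero on every fiber. The generic fiber of $S_e$ is $\Sym^dC_\eta$.

For each subcurve $Y$, the pairs with $s|_Y=0$ form a closed subset of the special fiber of $S_e$. Let $U_e\subseteq S_e$ be the complement of the union of these subsets, over the subcurves $Y$ that are not forests. The special fiber of $U_e$ is nonempty, since it contains the sums of smooth points of multidegree $e$.

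We define $\S^d$ by gluing the finitely many $U_e$ along their common generic fiber. The maps $U_e\to P_e\to N^d$ glue to the Abel--N\'eron map $\alpha^d$.

\subsection{Smoothness and separatedness}

\begin{Prop}\label{smooth}
The scheme $\S^d$ is smooth of relative dimension $d$ over $B$.
\end{Prop}

\begin{proof}
The generic fiber is smooth of dimension $d$. We check the infinitesimal criterion at a closed point $(L,s)$ of the special fiber. Consider a small extension of Artinian local $R$-algebras with residue field $K$, and a deformation of $(L,s)$ over the quotient. The line bundle lifts, because $H^2(\O_C)=0$. The obstruction to lifting the section lies in $H^1(L)$. Changing the lift of the line bundle by $\xi\in H^1(\O_C)$ changes this obstruction by $\xi s$. So it is enough to show that
\[
s\colon H^1(\O_C)\longrightarrow H^1(L)
\]
is surjective.

Since $C$ is a curve, the cokernel of this map is $H^1(L/s\O_C)$. Put $Y:=Y(s)$. The sheaf $L/s\O_C$ surjects onto $L|_Y$ with kernel of finite length. Finally, $H^1(L|_Y)=0$, because $Y$ is a forest and $L$ is nonnegative.
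\end{proof}

\begin{Prop}\label{separated}
The scheme $\S^d$ is separated over $B$.
\end{Prop}

\begin{proof}
Each $U_e$ is separated. Let $e\ne e'$, and suppose that the closure of the generic diagonal in $U_e\times_BU_{e'}$ meets the special fiber. Over some finite extension $B'$, we get points $(\L,s)\in U_e(B')$ and $(\L',s')\in U_{e'}(B')$ that agree on the generic fiber. As $N^d$ is separated, $\L$ and $\L'$ give the same $B'$-point of $N^d$. By Section \ref{raynaud}, $\L'$ is the twist of $\L$ by a divisor $\sum_j\varphi_jC_j$, where the integers $\varphi_j$ are not all equal.

Let $\psi_j,\psi'_j\ge0$ be the orders of $s,s'$ along $C_j$. The two sections are proportional on the generic fiber, so there is a constant $c$ with
\[
\psi'_j-\psi_j=\varphi_j+c\quad\text{for every }j.
\]
These differences are not all zero. After exchanging the two pairs if necessary, their maximum is positive. The components where it is attained lie in the forest $Y(s')$. Let $T$ be a connected component of their union. Then $T$ is a tree, and $\varphi$ drops by at least 1 across each point of $T\cap T^c$. Thus
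\[
0\le e'(T)\le e(T)-k_T,
\]
which contradicts the admissibility of $e$.
\end{proof}

\section{The N\'eron mapping property}

\subsection{Extending families of divisors}

The next lemma is the key step. It says that, over a smooth base, the closure of a family of divisors can contain a component of $C$ only if that component is mobile.

\begin{Lem}\label{key}
Let $Z$ be a connected smooth $B$-scheme of finite type with irreducible special fiber. Let $\D\subseteq\C\times_BZ$ be the closure of a relative effective divisor of degree $d$ over $Z_\eta$, and put $\L:=\O(\D)$. Let $z\in Z_0$ be a closed point. If $C_i\times\{z\}\subseteq\D$, then $C_i$ is mobile for $\L_z$.
\end{Lem}

\begin{proof}
The scheme $\C\times_BZ$ is regular, so $\D$ is Cartier. By construction $\D$ does not contain $C_i\times Z_0$. Hence $\{P\}\times Z_0\not\subseteq\D$ for all but finitely many points $P$ of $C_i$. Take such a point $P$ in the smooth locus of $C$, and a section $\sigma$ of $\C/B$ through $P$.

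The pullback $H$ of $\D$ by $\sigma\times\mathrm{id}_Z$ is an effective Cartier divisor of $Z$. It contains $z$ and does not contain $Z_0$, so it is flat over $B$. Choose a finite extension $B'$ and a point $\zeta\in H(B')$ through $z$. The canonical section of $\L$ pulls back to a section of $\L_\zeta$ on $\C\times_BB'$. This section is nonzero on the generic fiber and vanishes along $\sigma$.

By Lemma \ref{rounding}, there is a nonnegative twist $M$ of $\L_z$ with a section that vanishes at $P$ and is not identically zero on $C_i$. There are only finitely many nonnegative twists, so one twist $M$ occurs for infinitely many $P$. The restrictions to $C_i$ of the corresponding sections cannot all be proportional. Hence (M1) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
By Propositions \ref{smooth} and \ref{separated}, only the mapping property remains. Let $Z$ be smooth over $B$, and let $f\colon Z_\eta\to\Sym^dC_\eta$ be a morphism. Extensions of $f$ are unique by separatedness, so the question is local on $Z$. We may therefore assume that $Z$ is as in Lemma \ref{key}.

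Let $\D$ be the closure of the divisor defined by $f$, and let $s$ be the canonical section of $\L:=\O(\D)$. For general $z\in Z_0$, the subcurve $Y(s_z)$ is empty. The multidegree of $\L_z$ does not depend on $z\in Z_0$, and so it is nonnegative. Let $T_1,\dots,T_m$ be the trees given by Lemma \ref{admissible}, and put $F:=T_1+\dots+T_m$. Let $\L'$ be the tensor product of $\L$ with the pullback of $\O_\C(F)$, and let $s'$ be the product of $s$ with the canonical section of $\O_\C(F)$. The multidegree $e$ of $\L'$ is admissible, and for every closed point $z\in Z_0$ we have
\[
Y(s'_z)=Y(s_z)\cup T_1\cup\dots\cup T_m.
\]
The components of $Y(s_z)$ are mobile for $\L_z$ by Lemma \ref{key}, and those of each $T_j$ are mobile by (M2). By hypothesis, $Y(s'_z)$ is a forest. In particular $s'_z\ne0$. These conditions are open, so they hold on all of $Z_0$. Thus $(\L',s')$ defines a morphism $Z\to U_e\subseteq\S^d$ extending $f$.

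For the last assertion, note that the normalization of a mobile component has gonality at most $d$. Indeed, in case (M1) the twist has degree at most $d$ on the component, and in case (M2) the component is rational. Under the stated assumption, every mobile component is therefore contracted in the stable model. The contracted components form disjoint rational chains, and hence a forest.
\end{proof}

\begin{Rem}
For $d=1$ the hypothesis of Theorem \ref{thmA} always holds. Condition (M2) is impossible, because $k_T\ge2$. Under (M1), the component $C_i$ is smooth and rational, and the global sections of $M$ separate its points. On each connected component of $C_i^c$ they span a space of dimension at most 1. So all the nodes on $C_i$ are separating, and such components form a forest. We recover the existence theorem of \cite{LT} for semistable reduction.
\end{Rem}

\subsection{An obstruction}

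\begin{proof}[Proof of Theorem \ref{thmC}]
The relative symmetric power $X:=\Sym^d(\C/B)$ is smooth and projective over $B$, with irreducible special fiber. Suppose that $X_\eta$ has a N\'eron model $\mathcal N$, and let $h\colon X\to\mathcal N$ extend the identity.

We claim that $h$ is an isomorphism. It is proper and birational, hence surjective. So it sends the generic point of $X_0$ to the generic point of $\mathcal N_0$. The local rings at these points are discrete valuation rings with the same fraction field, and therefore coincide. Thus the exceptional locus of $h$ has codimension at least 2. Since $\mathcal N$ is regular, this locus has pure codimension 1 by van der Waerden's theorem \cite[21.12.12]{EGA}. It is therefore empty, and the claim follows.

Extend the pencil to a saturated rank-2 submodule of $H^0(\C,\mathcal A)$, where $\mathcal A$ is a line bundle on $\C$, and let $s_0,s_1$ be a basis. The section $s_0\boxtimes s_1-s_1\boxtimes s_0$ on $\C\times_B\C$ is nonzero on $C\times C$. Write its divisor as $\Delta+\D$, where $\Delta$ is the diagonal. Then $\D$ is effective and flat over $B$.

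The generic pencil has no base point, so $\D_\eta$ is finite of degree $d$ over the first factor. It defines a morphism $C_\eta\to X_\eta$. As $\C$ is smooth over $B$, this extends to $\C\to X$. The corresponding relative divisor is flat over $B$ and agrees with $\D$ on the generic fiber, so it equals $\D$. Hence $\D$ is finite over the first factor. But if $P$ is a base point of the limit pencil, then $\D$ contains $\{P\}\times C$. This is a contradiction.

Now let $d\ge2$ and $g\ge2d+1$, and work over $\mathbb C$. The space of pairs consisting of a smooth curve of genus $g$ and a pencil of degree $d+1$ is irreducible. At its general point, the pencil is base-point-free and the curve has gonality $d+1$; see \cite{AC} and \cite[Chapter XXI]{ACG}. Start from a $d$-gonal curve and add a base point to its pencil. An arc through this pair whose generic point lies in the dense open set just described gives a family as in the statement. Its geometric generic fiber has no pencil of degree $d$, so $\Sym^dC_\eta$ embeds in the Jacobian.
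\end{proof}

\begin{Rem}
The simplest example is a plane quartic with smooth hyperelliptic reduction. For a section $\sigma$, the pencil $|\omega(-\sigma)|$ is base-point-free on $C_\eta$ and acquires a base point on $C$. So the smooth theta divisor of such a quartic has no N\'eron model.
\end{Rem}

\section{Abel's theorem for N\'eron models}

\subsection{Large cyclic connectivity}

\begin{Lem}\label{proper}
Assume that $\kappa(C)>d$, and let $e$ be admissible of total degree $d$. Then $U_e=S_e$, and the image of $S_e$ in $P_e$ is $\W^d\cap P_e$.
\end{Lem}

\begin{proof}
Let $s$ be a nonzero section of a line bundle of multidegree $e$, and assume that $Y:=Y(s)$ is nonempty. Let $Y'$ be a connected component of $Y^c$. The section $s$ is nonzero on each component of $Y'$ and vanishes on $Y'\cap Y$, so $e(Y')\ge k_{Y'}$. By admissibility, $Y'$ is not a tree. Summing over the $Y'$ gives $k_Y\le d<\kappa(C)$. Since $Y^c$ is not a forest, $Y$ is a forest. Thus $U_e=S_e$.

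By Proposition \ref{smooth}, the generic fiber of $S_e$ is dense. As $S_e$ is proper over $P_e$, its image is the closure of $W_d$ in $P_e$.
\end{proof}

\subsection{Small cyclic connectivity}

We identify each tangent space of the special fiber of the N\'eron model with $H^1(\O_C)=H^0(\omega_C)^\vee$. At a smooth point $P$ of $C$ with local parameter $u$, the derivative of $P\mapsto\O_C(P)$ is, up to a fixed sign, the functional $\omega\mapsto(\omega/du)(P)$. For a subcurve $Y$, we regard $H^0(\omega_Y)$ as the space of sections of $\omega_C$ vanishing on $Y^c$.

\begin{Prop}\label{singular}
If $\kappa(C)\le d$, then $\W^d$ is not smooth over $B$.
\end{Prop}

\begin{proof}
Put $k:=\kappa(C)$. Call a subcurve $Y$ a \emph{minimal tail} if $k_Y=k$ and neither $Y$ nor $Y^c$ is a forest. Then $Y$ is connected, since otherwise one of its connected components would contradict the minimality of $k$. The same holds for $Y^c$.

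\smallskip
\textbf{Step 1: a torus.} Let $Y$ be a minimal tail, and write $Y\cap Y^c=\{n_1,\dots,n_k\}$. Let $A_Y\subseteq N^k_0$ be the image of the set of line bundles $M$ with
\[
M|_Y\cong\O_Y(n_1+\dots+n_k)\quad\text{and}\quad M|_{Y^c}\cong\O_{Y^c}.
\]
It is a torsor under the $(k-1)$-dimensional torus $\ker(\Pic C\to\Pic Y\times\Pic Y^c)$. Its tangent space is the annihilator of $H^0(\omega_Y)\oplus H^0(\omega_{Y^c})$. Twisting by $Y$ shows that $A_Y=A_{Y^c}$.

\smallskip
\textbf{Step 2: arcs through the torus.} Let $u_i$ be a local parameter of $Y$ at $n_i$, and let $c\in(K^*)^k$. Over $\Spec K[[z]]$, consider the points $P_i$ of $Y$ given by $u_i=c_iz$. Glue $\O_Y(P_1+\dots+P_k)$ to $\O_{Y^c}$ by identifying the generator $(u_i-c_iz)^{-1}$ at $n_i$ with the constant $-c_i^{-1}$.

The pair $(1,z)$ is a section of the resulting line bundle, and over $K((z))$ its divisor is $P_1+\dots+P_k$. We thus get an arc in $\W^k_0$. Its closed point $x_c$ lies in $A_Y$, and the morphism $c\mapsto x_c$ is onto $A_Y$. In particular $A_Y\subseteq\W^k_0$.

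The derivative of the arc can be computed over $K((z))$ and then specialized. Up to sign, its tangent vector at $z=0$ is zero on $H^0(\omega_{Y^c})$, and on $H^0(\omega_Y)$ it is
\[
\omega\longmapsto\sum_{i=1}^kc_i\,(\omega/du_i)(n_i).
\]
If some $n_i$ is not a base point of $\omega_Y$, this functional is nonzero for general $c$.

\smallskip
\textbf{Step 3: removing base points.} Suppose that every $n_i$ is a base point of $\omega_Y$. We claim that there is a minimal tail $Y'\subsetneq Y$ with $A_{Y'}=A_Y$.

By Riemann--Roch, $h^0(\O_Y(n_i))=2$. A nonconstant section maps the component $\Lambda_i$ of $Y$ through $n_i$ isomorphically to $\mathbb P^1$, and is locally constant on the rest of $Y$. So each connected component of $\overline{Y\setminus\Lambda_i}$ meets $\Lambda_i$ exactly once. One of these components, say $Y_i$, is not a forest. As $k_{Y_i}\ge k$, it contains every $n_j$ with $j\ne i$.

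If $k=1$, take $Y':=Y_1$. All the nodes on $\Lambda_1$ are separating in $C$. Both $A_Y$ and $A_{(Y')^c}$ consist of the class of the line bundle that has degree 1 on $\Lambda_1$ and is trivial on $\Lambda_1^c$.

If $k\ge2$, then $\overline{Y\setminus\Lambda_i}=Y_i$. Indeed, any other connected component would meet its complement in $C$ only once. By semistability it would not be a tree, and we would get $\kappa(C)=1$. Hence each $\Lambda_i$ has exactly two nodes. The $\Lambda_i$ are pairwise disjoint, because $Y$ is connected and is not a tree. Let $Y'$ be obtained by removing all of them from $Y$. It is a minimal tail. Both $A_Y$ and $A_{(Y')^c}$ are the image of the set of line bundles that have degree 1 on each $\Lambda_i$ and are trivial on $Y'$ and on $Y^c$.

In either case the claim follows from $A_{(Y')^c}=A_{Y'}$.

\smallskip
\textbf{Step 4: the tangent space.} Fix a minimal tail $Y$ and a general point $x\in A_Y$. Repeat Step 3 until some $n_i$ is not a base point, and then apply Step 2. We obtain a tangent vector to $\W^k_0$ at $x$ that is nonzero on $H^0(\omega_Y)$ and zero on $H^0(\omega_{Y^c})$. Starting from $Y^c$, we obtain one with the opposite properties. Together with the tangent space of $A_Y$, these vectors span a space of dimension $k+1$.

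The evaluations at smooth points of $C$ span $H^0(\omega_C)^\vee$, and $d+1\le g$. So we can choose smooth points $Q_1,\dots,Q_{d-k}$ whose evaluations raise the dimension of the span to $d+1$. All of these vectors are tangent to $\W^d_0$ at $x+Q_1+\dots+Q_{d-k}$. Since $\W^d$ is flat of relative dimension $d$, it is not smooth at this point.
\end{proof}

\subsection{The criterion}

\begin{proof}[Proof of Theorem \ref{thmB}]
Assume (iv). Let $Z$ be smooth over $B$. A morphism $Z_\eta\to\Sym^dC_\eta$ induces a morphism $Z\to N^d$. This factors through the closed subscheme $\S^d$, because $Z_\eta$ is schematically dense in $Z$. So $\S^d$ is the N\'eron model, and (i) holds.

Assume (i). The image of the N\'eron model is a smooth closed subscheme of $N^d$ with generic fiber $W_d$. It therefore equals $\W^d$, and (ii) holds.

Assume (ii). By Proposition \ref{singular}, $\kappa(C)>d$. Let $e$ be admissible, and let $V_e\subseteq P_e$ be defined by the maximal minors of \eqref{complex}. By Lemma \ref{proper}, its support is $\W^d\cap P_e$. This is irreducible of codimension $g-d$, which is the expected codimension, so $V_e$ is Cohen--Macaulay. At the generic point of $W_d$ we have $h^0=1$, so $V_e$ is isomorphic to $S_e$ near that point. Thus $V_e$ is reduced, and equals $\W^d\cap P_e$ as a scheme.

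If $h^0\ge2$ at a point of a geometric fiber of $P_e$, then the maximal minors vanish to order at least 2 there. The corresponding fiber of $\W^d$ then has a tangent space of dimension $g>d$, contradicting (ii). Applying this to the special fiber and to the geometric generic fiber gives (iii).

Finally, assume (iii). For every admissible $e$, the fibers of $\Q_e$ have dimension at most 1, so $S_e\to P_e$ is a closed immersion. By Lemma \ref{proper} and Proposition \ref{smooth}, it induces an isomorphism
\begin{equation}\label{iso}
U_e\cong\W^d\cap P_e.
\end{equation}
Two distinct admissible multidegrees $e,e'$ are not equivalent. Otherwise, \eqref{iso} would extend the identity of the generic fiber to an isomorphism $U_e\cong U_{e'}$, contradicting Proposition \ref{separated}. Hence $(\alpha^d)^{-1}(P_e)=U_e$.

It remains to show that the open sets $P_e$, for $e$ admissible, cover $\W^d$. A closed point of $\W^d_0$ lies on a $B'$-point of $\W^d$, for some finite extension $B'$. This $B'$-point is represented by a line bundle on $\C\times_BB'$ with a nonzero section on the generic fiber. By Lemma \ref{rounding} the line bundle has a nonnegative twist, and then by Lemma \ref{admissible} an admissible one. So $\alpha^d$ is an isomorphism onto $\W^d$, and (iv) holds.
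\end{proof}

\begin{Cor}\label{cubic}
Assume that the stable model of $C$ has $3g-3$ nodes, and that $g>2d$. The Abel map of degree $d$ extends to a closed immersion of N\'eron models if and only if $\kappa(C)>d$.
\end{Cor}

\begin{proof}
Assume that $\kappa(C)>d$. We check the other two conditions in Theorem \ref{thmB}(iii). The curve $C$ has no separating node, so its components are smooth and rational, each with at most three nodes.

Suppose that $L$ is admissible of degree $d$ and $h^0(L)\ge2$. Let $Y$ be the union of the components on which $L$ has degree 0. On a connected component $Y'$ of $Y$, the space of sections of $L$ has dimension at most 1. So some nonzero global section vanishes on $Y'$, and Lemma \ref{proper} shows that $Y'$ is a tree. Thus $Y$ is a forest. It is obtained from $C$ by removing at most $d$ components, and each removal lowers $h^1(\O)$ by at most 2. This gives $g\le2d$, a contradiction.

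Suppose that the geometric generic fiber has a pencil of degree $d$. It is defined over a finite extension $B'$. The minimal resolution of $\C\times_BB'$ is a regular smoothing whose dual graph is a subdivision of that of $C$, so it satisfies the same hypotheses. By Lemmas \ref{rounding} and \ref{admissible}, the line bundle of the pencil has an admissible extension to it. By semicontinuity, its restriction to the special fiber has $h^0\ge2$, which we have just excluded.
\end{proof}

\begin{Rem}
The condition in Corollary \ref{cubic} depends only on the trivalent dual graph of the stable model, and is unchanged by ramified base change. The ordinary edge connectivity of such a graph is at most 3, while its cyclic connectivity can be arbitrarily large.
\end{Rem}

\begin{Rem}
When a subcurve of positive genus is mobile, $\S^d$ is still smooth and separated, but a N\'eron model may fail to exist, by Theorem \ref{thmC}. We do not know a necessary and sufficient condition for existence in this case, even for $d=2$ and $C$ smooth and hyperelliptic of large genus.
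\end{Rem}

\end{document}
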